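\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rlow}{\mathcal{R}_0^{\rm low}}
\newcommand{\cl}{\overline{\Omega}}

\title{A short proof of the multiplicity of endemic equilibria for a diffusive SIS epidemic model with mass-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castellano and Salako found a sharp threshold for the existence of endemic equilibria (EE) in the diffusive SIS model with mass-action. They showed that several EE coexist when $\cR_0$ lies between this threshold and one and the susceptibles move slowly. We give a short, self-contained proof of their theorem. The threshold is expressed by a min-max formula, and a single pointwise inequality controls all the equilibria, so that no linearization or singular limit is needed. The same inequality leads quickly to their uniqueness theorem and to the backward and S-shaped bifurcation curves.
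\end{abstract}

\section{Introduction}

A basic task of epidemic modeling is to decide whether an infection can persist in a population. For a well-mixed population described by the Susceptible-Infected-Susceptible (SIS) equations, the basic reproduction number (BRN) settles the matter: there is one endemic equilibrium (EE) when it exceeds one, and none otherwise. Allen et al.\ \cite{Allen} proved that this dichotomy survives diffusion and spatial heterogeneity when the transmission is frequency-dependent.

The situation is different for the mass-action model of Deng and Wu \cite{DW},
\begin{equation}\label{model}
\begin{cases}
S_t=d_S\Delta S+\gamma I-\beta SI & x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta SI-\gamma I & x\in\Omega,\ t>0,\\
0=\partial_{\vec n}S=\partial_{\vec n}I & x\in\partial\Omega,\ t>0,\\
N=\int_\Omega(S+I).
\end{cases}
\end{equation}
Here $S$ and $I$ are the susceptible and infected densities in a smooth bounded domain $\Omega\subset\mathbb{R}^n$ with outer normal $\vec n$. The constants $d_S,d_I>0$ are their diffusion rates, and $N>0$ is the total population. The transmission rate $\beta$ and the recovery rate $\gamma$ are positive functions in $C^\alpha(\cl)$, $0<\alpha<1$. Deng and Wu identified the BRN $\cR_0$ of \eqref{model} and found an EE when $\cR_0>1$. Limiting profiles of the EE are studied in \cite{CS22,PSW,WZ}.

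Castellano and Salako \cite[Theorem 2.1]{CS} then proved that the true threshold is a number $\Rlow\le1$, and that at least two EE exist if $\Rlow<\cR_0<1$ and $d_S$ is small. They parametrize the equilibria by a branch of solutions of a logistic equation, and define $\Rlow$ as an infimum along it. Their proof therefore rests on an analysis of this branch, quoted from \cite{CS22}: existence and uniqueness, smooth and monotone dependence on the parameter, the limit at the bifurcation point, and a singular limit at infinity. Salako and Wu \cite{SW} follow the same scheme for a patch model.

Our goal is to prove this theorem with much less analysis. We keep the first and last steps of \cite{CS}, namely the reduction to a logistic equation (which goes back to \cite{Allen,DW,CS22}) and the intermediate value argument. What lies between them is replaced by two observations. First, $\Rlow$ can be defined by a min-max formula over arbitrary positive functions. Its upper bounds then come from two explicit test functions, and the singular limit is not needed. Second, one inequality, read off at the maximum of a quotient, gives uniqueness, strict ordering and Lipschitz continuity of the branch all at once.

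Both observations have classical models. The formula imitates the min-max characterization of a principal eigenvalue (see \cite{BNV}). Working with quotients, and with $\Delta u/u$, is a familiar route to uniqueness \cite{BO,PW}; see \cite{LSZZ} for a recent use in the frequency-dependent model.

Section \ref{results} contains the statements, Section \ref{prelim} the lemmas, and Section \ref{proofs} the proofs of the theorems.

\section{Main Results}\label{results}

For $h\in C(\cl)$, we write $\overline h$, $h_{\min}$ and $h_{\max}$ for its average, minimum and maximum. Inequalities between functions hold at every point of $\cl$. We fix $d_I>0$ throughout and put $r=\gamma/\beta$. Let
\begin{equation}\label{R1}
\cR_1=\sup_{\varphi\in W^{1,2}(\Omega)\setminus\{0\}}
\frac{\int_\Omega\beta\varphi^2}{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)},
\qquad \cR_0=\frac{N}{|\Omega|}\cR_1,\qquad l^*=\frac1{\cR_1}.
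\end{equation}
We vary $\cR_0$ by varying $N$. The number $l^*$ is a principal eigenvalue (see \cite{Allen}): the solutions of
\begin{equation}\label{eigen}
d_I\Delta\varphi+(l^*\beta-\gamma)\varphi=0\ \text{ in }\Omega,\qquad
\partial_{\vec n}\varphi=0\ \text{ on }\partial\Omega
\end{equation}
are the multiples of a positive function $\varphi_1\in C^{2+\alpha}(\cl)$. Set $\rho=\varphi_{1,\max}/\varphi_{1,\min}$. On the set
\[
\cP=\{u\in C^2(\cl):\ u>0\text{ on }\cl,\ \partial_{\vec n}u=0\text{ on }\partial\Omega\},
\]
define
\begin{equation}\label{Lambda}
\Lambda[u]=u+r-\frac{d_I\Delta u}{\beta u}
\qquad\text{and}\qquad
J(u)=\max_{\cl}\Lambda[u]-\overline u .
\end{equation}

\subsection{Multiplicity of EE solutions of system \eqref{model}}

By an EE we mean a time-independent solution $(S,I)\in[C^2(\cl)]^2$ of \eqref{model} with $S\ge0$ and $I>0$. The main result is \cite[Theorem 2.1]{CS}, supplemented by a formula for the threshold.

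\begin{tm}[Multiplicity of EE]\label{main}
The number
\begin{equation}\label{minmax}
\Rlow:=\cR_1\inf_{u\in\cP}J(u),
\end{equation}
which is independent of $N$ and $d_S$, satisfies
$0<r_{\min}\cR_1\le\Rlow\le\min\{1,\overline r\,\cR_1\}$ and has the following properties.
\begin{itemize}
\item[\rm(i)] For $\cR_0\le\Rlow$ there is no EE, whatever the value of $d_S>0$.
\item[\rm(ii)] For $\cR_0>\Rlow$ there is $d_1^*=d_1^*(\cR_0,d_I)>0$ such that, whenever $0<d_S<d_1^*$, there is an EE $(S_{\rm high},I_{\rm high})$ with $I<I_{\rm high}$ for every other EE $(S,I)$.
\item[\rm(iii)] For $\Rlow<\cR_0<1$ and $0<d_S<d_1^*$ there is also an EE $(S_{\rm low},I_{\rm low})$ with $I_{\rm low}<I_{\rm high}$, and with $I_{\rm low}<I$ for every other EE $(S,I)$.
\end{itemize}
\end{tm}

Properties (i) and (ii) determine $\Rlow$, so it is the same number as in \cite{CS}. Any test function with $J(u)<N/|\Omega|$ gives an explicit $d_1^*$; see \eqref{d1}.

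\subsection{Uniqueness and bifurcation curves of EE solutions}

The method also gives Theorems 2.3, 2.5 and 2.6 and Remark 2.4 of \cite{CS}, which are contained in the next two statements.

\begin{tm}[Uniqueness of EE]\label{unique}\leavevmode
\begin{itemize}
\item[\rm(i)] There is $d_{\rm low}\in[0,(1-\rho^{-2})d_I]$, independent of $N$, as follows. For $d_S>d_{\rm low}$ there is exactly one EE if $\cR_0>1$, and none if $\cR_0\le1$. For $0<d_S<d_{\rm low}$ there are at least two EE for an interval of values of $\cR_0$.
\item[\rm(ii)] If $N/|\Omega|>r_{\max}$, there is exactly one EE for every $d_S>0$.
\end{itemize}
\end{tm}

The level $r_{\max}$ also appears in \cite{PSW}, where it singles out the limiting profile of the EE as $d_S\to0$. The direction of bifurcation is governed by
\[
\theta=(\overline{\varphi_1})\big(\overline{\beta\varphi_1^2}\big)\big/\,\overline{\beta\varphi_1^3}.
\]

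\begin{tm}[Backward and S-shaped bifurcation curves]\label{curves}
For each $d_S>0$, the triples $(\cR_0,S,I)$ with $(S,I)$ an EE form an unbounded simple curve issuing from $(1,l^*,0)$.
\begin{itemize}
\item[\rm(a)] If $\theta>1$ and $0<d_S<(1-1/\theta)d_I$, the curve starts into $\{\cR_0<1\}$.
\item[\rm(b)] If $\theta<1$, the curve starts into $\{\cR_0>1\}$. If also $\overline r\,\cR_1<1$, there are $d_3^*>0$ and numbers $\cR_{0,1}^{d_S}<1<\cR_{0,2}^{d_S}\le\cR_{0,3}^{d_S}$, defined for $0<d_S<d_3^*$, such that the number of EE is
\begin{itemize}
\item[\rm(i)] zero for $\cR_0<\cR_{0,1}^{d_S}$;
\item[\rm(ii)] at least one for $\cR_0=\cR_{0,1}^{d_S}$;
\item[\rm(iii)] at least two for $\cR_{0,1}^{d_S}<\cR_0\le1$ and for $\cR_0=\cR_{0,2}^{d_S}$;
\item[\rm(iv)] at least three for $1<\cR_0<\cR_{0,2}^{d_S}$;
\item[\rm(v)] at least one for $\cR_0>\cR_{0,2}^{d_S}$, and exactly one for $\cR_0>\cR_{0,3}^{d_S}$.
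\end{itemize}
The three numbers increase strictly with $d_S$. As $d_S\to0$, the first tends to $\Rlow$ and the other two tend to finite limits greater than one.
\end{itemize}
\end{tm}

Coefficients satisfying the hypotheses of (a) or of (b) are constructed in \cite[Appendix]{CS}.

\subsection*{Conclusion.}

By \eqref{minmax}, a population of size $N$ supports an EE for some $d_S$ exactly when some positive profile $u$ has $J(u)<N/|\Omega|$. Hence the presence of two EE with $\cR_0<1$ can be certified without solving any nonlinear equation.

Apart from the eigenfunction $\varphi_1$, the proof of Theorem \ref{main} needs only calculus and one application of the method of sub- and supersolutions. For the other results, \cite{CS} uses in addition a Lyapunov--Schmidt type expansion, the Harnack inequality, a singular limit for the derivative of the branch, and analyticity. Here Theorem \ref{unique} needs no further tool, and Theorem \ref{curves} needs one short compactness argument. We do not revisit the asymptotic profiles of \cite[Theorem 2.7]{CS}.

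\section{Preliminary Results}\label{prelim}

We use the method of sub- and supersolutions \cite{Amann,Sattinger} in the following form. \emph{Let $f(x,s)$ be a polynomial in $s$ with coefficients in $C^\alpha(\cl)$. Suppose that $u_-\le u_+$ belong to $C^{2+\alpha}(\cl)$, have zero normal derivative, and satisfy}
\[
d_I\Delta u_-+f(x,u_-)\ge0\ge d_I\Delta u_++f(x,u_+).
\]
\emph{Then the Neumann problem for $d_I\Delta u+f(x,u)=0$ has a solution $u\in C^2(\cl)$ with $u_-\le u\le u_+$.}

We also need a well-known calculus fact (cf.\ \cite{LN} and \cite[Lemma 3.1]{PSW}). If $z\in\cP$ attains its maximum at $x_0\in\cl$, then
\begin{equation}\label{calc}
\nabla z(x_0)=0\qquad\text{and}\qquad\Delta z(x_0)\le0 .
\end{equation}
This is clear for $x_0\in\Omega$. For $x_0\in\partial\Omega$, the tangential derivatives vanish by maximality and the normal one by assumption. Taylor's formula then gives $\xi\cdot D^2z(x_0)\xi\le0$ for all $\xi$ with $\xi\cdot\vec n<0$, hence for all $\xi$ by evenness and continuity. In the same way, $\Delta z\ge0$ at a minimum.

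Finally, \eqref{eigen} gives
\begin{equation}\label{ray}
\Lambda[t\varphi_1]=l^*+t\varphi_1\qquad\forall\ t>0 .
\end{equation}

\begin{lem}\label{compare}
Let $u,v\in\cP$.
\begin{itemize}
\item[\rm(i)] $\max\Lambda[u]\ge u_{\max}+r_{\min}$ and $\min\Lambda[u]\le u_{\min}+r_{\max}$.
\item[\rm(ii)] Suppose that $\Lambda[u]\le\Lambda[v]+c$ for a constant $c$. If $c<0$, then $u<v$. If $c\ge0$, then $u-v\le c\,v/v_{\min}$.
\item[\rm(iii)] $\max\Lambda[u]>l^*$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Evaluate $\Lambda[u]$ at a maximum point and at a minimum point of $u$.

(ii) Let $z=u/v\in\cP$ attain its maximum at $x_0$. At that point, \eqref{calc} gives $\Delta u/u-\Delta v/v=\Delta z/z\le0$. Therefore
\[
(z_{\max}-1)\,v(x_0)=(u-v)(x_0)\le(\Lambda[u]-\Lambda[v])(x_0)\le c .
\]
So $z_{\max}<1$ if $c<0$, and $z_{\max}-1\le c/v_{\min}$ if $c\ge0$.

(iii) Otherwise \eqref{ray} and (ii) give $u\le t\varphi_1$ for every $t>0$, contrary to $u>0$.
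\end{proof}

\begin{lem}\label{branch}
For a constant $l$, the equation $\Lambda[w]=l$ has no solution in $\cP$ if $l\le l^*$, and exactly one solution $w_l$ if $l>l^*$. For $k>l>l^*$,
\begin{gather}
(l-l^*)/\rho\le w_l\le\rho\,(l-l^*),\label{size}\\
0<w_k-w_l\le(k-l)\frac{w_l}{\min w_l}\le\rho^2(k-l).\label{lip}
\end{gather}
In particular, with $w_{l^*}:=0$, the map $l\mapsto w_l\in C(\cl)$ is strictly increasing and $\rho^2$-Lipschitz on $[l^*,\infty)$.
\end{lem}

\begin{proof}
Nonexistence follows from Lemma \ref{compare}(iii), and uniqueness from Lemma \ref{compare}(ii) with $c=0$. For $l>l^*$, put
\[
u_-=(l-l^*)\frac{\varphi_1}{\varphi_{1,\max}}\ \le\ u_+=(l-l^*)\frac{\varphi_1}{\varphi_{1,\min}} .
\]
By \eqref{ray}, $\Lambda[u_-]\le l\le\Lambda[u_+]$. In view of the identity
\begin{equation}\label{logistic}
d_I\Delta u+\big(\beta(l-u)-\gamma\big)u=\beta u\,(l-\Lambda[u]),
\end{equation}
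$u_-$ is a subsolution and $u_+$ is a supersolution. Hence there is a solution $w_l$ between them, and it satisfies \eqref{size}. The first two inequalities in \eqref{lip} are Lemma \ref{compare}(ii) with $(u,v,c)=(w_l,w_k,l-k)$ and $(w_k,w_l,k-l)$. The third follows from \eqref{size}.
\end{proof}

From now on we write $\delta=d_S/d_I$ and
\begin{equation}\label{Ndef}
\cN_{d_S}(l)=\cR_1\big(l-(1-\delta)\overline{w_l}\big),\qquad l\ge l^* .
\end{equation}
This function is continuous, and $\cN_{d_S}(l^*)=1$. The next lemma is the reduction of \cite{CS22,CS} in our variables.

\begin{lem}\label{reduce}
The EE of \eqref{model} are exactly the pairs $(l-w_l,\delta w_l)$ with $l>l^*$ and $\cN_{d_S}(l)=\cR_0$.
\end{lem}

\begin{proof}
Write $I=\delta w$ with $w\in\cP$. The sum of the two stationary equations is $\Delta(S+w)=0$. Together with the boundary condition for $S$, it is equivalent to $S=l-w$ for a constant $l$. By \eqref{logistic}, the equation for $I$ then reads $\Lambda[w]=l$, that is, $l>l^*$ and $w=w_l$. The constraint $\int_\Omega(S+I)=N$ becomes $\cN_{d_S}(l)=\cR_0$. The sign condition on $S$ is automatic, because $l-w_l\ge r_{\min}$ by Lemma \ref{compare}(i).
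\end{proof}

The last lemma is needed only for Theorem \ref{curves}.

\begin{lem}\label{slope}
For $d_S\ge0$, the right derivative of $\cN_{d_S}$ at $l^*$ is $\cR_1(1-(1-\delta)\theta)$.
\end{lem}

\begin{proof}
The function $z_l=w_l/(l-l^*)\in\cP$ takes values in $[1/\rho,\rho]$ and satisfies
\[
d_I\Delta z_l+(l^*\beta-\gamma)z_l=(l-l^*)\beta z_l(z_l-1).
\]
Testing with $\varphi_1$ gives $\int_\Omega\beta\varphi_1z_l(z_l-1)=0$. Testing with $z_l$ shows that $z_l$ stays bounded in $W^{1,2}(\Omega)$ as $l\downarrow l^*$. Thus every sequence $l\downarrow l^*$ has a subsequence along which $z_l$ converges, weakly in $W^{1,2}$ and strongly in $L^2$, to a solution $c\varphi_1\ge1/\rho$ of \eqref{eigen}. The integral identity forces $c=\overline{\beta\varphi_1^2}\big/\overline{\beta\varphi_1^3}$. Hence $\overline{z_l}\to\theta$, which proves the claim.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

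\begin{proof}[Proof of Theorem \ref{main}]
We begin with the bounds on $\Rlow$. Lemma \ref{compare}(i) gives $J\ge r_{\min}$. By \eqref{ray}, $J(t\varphi_1)\to l^*$ as $t\to0$, so $\Rlow\le1$. Next, let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le r_{\max}-r$. For $t>0$ we have $t+\chi\in\cP$ and
\[
J(t+\chi)\le r_{\max}-\overline\chi+\frac{d_I\|\Delta\chi\|_\infty}{t\,\beta_{\min}} .
\]
Hence $\inf J\le r_{\max}-\overline\chi$. Since $r_{\max}-r$ is continuous and nonnegative, $\overline\chi$ can be taken arbitrarily close to $r_{\max}-\overline r$. So $\Rlow\le\overline r\,\cR_1$.

(i) For $l>l^*$ we have $J(w_l)=l-\overline{w_l}$. Thus, by \eqref{minmax} and \eqref{size},
\begin{equation}\label{grow}
\cN_{d_S}(l)=\cR_1\big(J(w_l)+\delta\overline{w_l}\big)\ge\Rlow+\cR_1\delta\,(l-l^*)/\rho>\Rlow .
\end{equation}
By Lemma \ref{reduce}, there is no EE when $\cR_0\le\Rlow$.

(ii) Choose $u\in\cP$ with $\cR_1J(u)<\cR_0$, and set
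\begin{equation}\label{d1}
b=\max\Lambda[u],\qquad d_1^*=d_I\min\Big\{1,\ \frac{\cR_0/\cR_1-J(u)}{\overline u}\Big\}.
\end{equation}
Lemma \ref{compare} gives $b>l^*$ and $u\le w_b$. Hence, for $0<d_S<d_1^*$,
\begin{equation}\label{dip}
\cN_{d_S}(b)\le\cR_1\big(b-(1-\delta)\overline u\big)=\cR_1\big(J(u)+\delta\overline u\big)<\cR_0 .
\end{equation}
By \eqref{grow}, $\cN_{d_S}(l)\to\infty$ as $l\to\infty$. So the set $Z=\{l\ge l^*:\cN_{d_S}(l)=\cR_0\}$ is compact, and it meets $(b,\infty)$ by the intermediate value theorem. Let $(S_{\rm high},I_{\rm high})$ be the EE that Lemma \ref{reduce} attaches to $\max Z$. Every other EE comes from a smaller $l$, and so has $I<I_{\rm high}$ by \eqref{lip}.

(iii) Now $\cN_{d_S}(b)<\cR_0<1=\cN_{d_S}(l^*)$, so $l^*<\min Z<b<\max Z$. Let $(S_{\rm low},I_{\rm low})$ be the EE attached to $\min Z$. Every other EE, including $(S_{\rm high},I_{\rm high})$, comes from a larger $l$, and so has $I>I_{\rm low}$ by \eqref{lip}.
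\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
For $k>l\ge l^*$, let $q(k,l)=(\overline{w_k}-\overline{w_l})/(k-l)$. Then $0<q\le\rho^2$ by Lemma \ref{branch}, and
\begin{equation}\label{quot}
\cN_{d_S}(k)-\cN_{d_S}(l)=\cR_1(k-l)\big(1-(1-\delta)q(k,l)\big).
\end{equation}

(i) Let $L=\sup q$. Lemma \ref{compare}(i) gives $w_k\ge k-r_{\max}$ for all $k>l^*$, so $1\le L\le\rho^2$. Put $d_{\rm low}=(1-1/L)d_I$. If $d_S>d_{\rm low}$, then $\cN_{d_S}$ increases strictly from $1$ to $\infty$. If $0<d_S<d_{\rm low}$, then $\cN_{d_S}(k)<\cN_{d_S}(l)$ for some $k>l$, and every value strictly between these two is taken both in $(l,k)$ and in $(k,\infty)$. Lemma \ref{reduce} gives the conclusion in both cases.

(ii) Taking $\varphi=1$ in \eqref{R1} shows that $\cR_1r_{\max}\ge1$. Hence $\cR_0>1$, and $\cN_{d_S}$ takes the value $\cR_0$. Suppose that it does so at two points $k>l>l^*$. Then $(1-\delta)q(k,l)=1$ by \eqref{quot}, while $0<q(k,l)\le\overline{w_l}/\min w_l$ by \eqref{lip}. Together with Lemma \ref{compare}(i), this yields
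\[
l-r_{\max}\le\min w_l\le(1-\delta)\overline{w_l}=l-N/|\Omega|,
\]
contrary to $N/|\Omega|>r_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
By Lemma \ref{reduce}, the curve is $l\mapsto(\cN_{d_S}(l),l-w_l,\delta w_l)$, $l>l^*$. By Lemma \ref{branch}, this map is continuous, injective and unbounded, and tends to $(1,l^*,0)$ as $l\downarrow l^*$. Lemma \ref{slope} gives (a) and the first assertion of (b).

Suppose that $\theta<1$ and $\overline r\,\cR_1<1$. Then $\Rlow<1$, so \eqref{dip} with $\cR_0=1$ provides $b>l^*$ and $d_3^*>0$ such that $\cN_{d_S}(b)<1$ for all $0<d_S<d_3^*$. For these $d_S$, define
\[
\cR_{0,1}^{d_S}=\min_{[l^*,\infty)}\cN_{d_S},\qquad
\cR_{0,2}^{d_S}=\max_{[l^*,b]}\cN_{d_S},\qquad
\cR_{0,3}^{d_S}=(1+\delta)\,r_{\max}\cR_1 .
\]
The minimum is less than $1$ and is attained at some $p>l^*$. Since $\cN_{d_S}>1$ just to the right of $l^*$, the maximum exceeds $1$ and is attained at some $a\in(l^*,b)$.

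We count the roots $l>l^*$ of $\cN_{d_S}(l)=\cR_0$. Assertions (i) and (ii) are immediate. If $\cR_{0,1}^{d_S}<\cR_0\le1$, there are roots in $(l^*,p)$ and in $(p,\infty)$. If $\cR_0>1$, there is a root in $(b,\infty)$. It is joined by the root $a$ when $\cR_0=\cR_{0,2}^{d_S}$, and by roots in $(l^*,a)$ and in $(a,b)$ when $1<\cR_0<\cR_{0,2}^{d_S}$. By Theorem \ref{unique}(ii), the root is unique when $\cR_0>r_{\max}\cR_1$. This proves (iii)--(v), and shows that $\cR_{0,2}^{d_S}\le r_{\max}\cR_1<\cR_{0,3}^{d_S}$.

For each $l>l^*$, $\cN_{d_S}(l)$ increases strictly with $d_S$. Since the two extrema are attained at points $p,a>l^*$, so do $\cR_{0,1}^{d_S}$ and $\cR_{0,2}^{d_S}$; for $\cR_{0,3}^{d_S}$ this is clear. Finally, let $d_S\to0$. As $\cR_{0,1}^{d_S}$ is the least $\cR_0$ that admits an EE, it tends to $\Rlow$ by Theorem \ref{main}(i)--(ii). Moreover, $\cR_{0,2}^{d_S}\to\max_{[l^*,b]}\cN_0$, which exceeds $1$ by Lemma \ref{slope}, and $\cR_{0,3}^{d_S}\to r_{\max}\cR_1\ge\max_{[l^*,b]}\cN_0$.
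\end{proof}

\end{document}
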